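# Guaranteed mitigation of arbitrary noise transients in parametrized gravitational-wave tests of general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational waves from compact binaries are used to test general relativity (GR), but transient noise (glitches) can imitate a violation. Kwok *et al.* found in nine simulated cases that inpainting and glitch subtraction remove such false violations with no visible side effects. Later methods have also been validated on selected glitches or glitch models. We give guarantees that cover every glitch confined to one of $M$ prescribed regions of the data, whatever its amplitude and shape, without knowing which region is affected. A min–max combination of gated posteriors always lies between posteriors computed from the glitch-free data. We bound the resulting change in the significance of a deviation from GR for nonlinear waveform models at any signal-to-noise ratio. In the linear-signal approximation, we determine the smallest worst-case side effect that any mitigation method can have. When the information is spread over many regions, our method attains this minimum, including the leading constant. All results are analytical.

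## I. Introduction

General relativity is now tested in the strong-field regime with gravitational waves (GWs) from coalescing compact binaries. Parametrized tests deform one coefficient of the waveform phase and ask whether the posterior of the deformation is compatible with zero [1]. Their likelihood assumes stationary Gaussian noise, so the extra parameter can absorb a glitch. This concern still affects the analysis of individual catalog events [2].

Kwok, Lo, Weinstein, and Li [3] overlapped a simulated signal with three real glitches, each at three positions. The blip and tomte glitches produced false violations of GR. Inpainting [4] and `BayesWave` subtraction [5] removed them with no visible additional effects. The authors noted that their sample was too small for quantitative statements.

Later studies mapped when glitches bias inference [6] and showed that subtraction can leave a bias behind [7]. The leading remedy is joint inference of signal and glitch [8–10]. Hoy *et al.* [9] used it to remove a false violation of GR caused by a glitch drawn from their own glitch model. The outcome can depend on that model: Refs. [9] and [10] reach opposite conclusions about precession in GW200129 with the same waveform. Heavy-tailed and segmented likelihoods have also been proposed [11]. To our knowledge, none of these methods has an error bound that holds for all glitch shapes and amplitudes when the glitch time is unknown.

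We prove such bounds for a method that we call *minimax gating*.

1. For every glitch in the class, the output is bracketed by quantities that do not depend on the glitch. A companion Bayes factor has an exact false-violation bound.
2. The width of the bracket is controlled at any signal-to-noise ratio (SNR), with no linearization and no assumption that the posterior is unimodal.
3. Every method has side effects. We find their minimal size in the linear-signal approximation and show that minimax gating attains it.

Several ingredients are borrowed. The min–max rule is due to Juditsky and Nemirovski [12], who applied it to affine estimates of a linear functional on a union of convex sets, extending work of Cai and Low [13]. For unbounded glitches, their guarantee multiplies the *whole* statistical error by a factor of order $\sqrt{\ln M}$. We apply the rule to posterior quantiles of nonlinear models and show that this factor multiplies only the error caused by discarding data.

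Stability under deletion as a route to robustness appears in Ref. [14], and outlier-robust posteriors for independent samples appear in Ref. [15]. Minimax rates for sparse linear functionals are known up to constants [16]. Our proofs use stochastic localization [17] and the truncated second-moment method [18].

Sections II and III set up the data model and the test. Section IV reviews mitigation methods and defines minimax gating. Section V states and proves the results, and Sec. VI discusses their limits.

## II. Data Model

### A. Stationary Gaussian noise model

We take the noise spectra as known, whiten the data of each detector, and stack them into one vector in $\mathbb R^N$:

$$
d=d_0+g,\qquad d_0=h_0+n,\qquad n\sim\mathcal N(0,I). \tag{1}
$$

Here $h_0$ is the signal, $g$ is the glitch, and $d_0$ is the *glitch-free data*. The noise-weighted inner product $(a|b)$ is now Euclidean, and $\|a\|$ is the optimal SNR of $a$. We write $\Phi$ and $\phi$ for the standard normal distribution function and density.

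### B. Signal model

The templates $h(\vartheta)$ depend on $\vartheta=(\theta,\delta)$, where $\theta$ collects the GR parameters and $\delta$ is one testing parameter. We assume only that $h$ is measurable and bounded on the support of the prior $\pi$. Precession, higher harmonics, and eccentricity are therefore allowed. Unless stated otherwise, $h_0$ need not be a template.

### C. Glitch model

A *hole* is a linear subspace $W\subset\mathbb R^N$. We denote the orthogonal projector onto it by $Q_W$ and put $P_W=I-Q_W$. We fix a family $\mathcal H$ of $M$ holes and assume only that

$$
g\in W\quad\text{for some unknown }W\in\mathcal H. \tag{2}
$$

The main example of a hole is the set of whitened images of all time series supported in one interval in one detector. Intervals of length $2\tau$ spaced by $\tau$ then cover every glitch of duration at most $\tau$. A frequency band or an entire detector also defines a hole. Several glitches are covered by including sums of holes in $\mathcal H$.

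In probability statements, $W$ is fixed independently of $d_0$.

## III. Parametrized Tests of GR

The test replaces a phase coefficient $p_i$ by $p_i(1+\delta)$, so that GR corresponds to $\delta=0$ [1]. For a subspace $U$, define the *gated posterior*

$$
\pi_U(\mathrm d\vartheta\,|\,d)\propto\exp\!\left[-\tfrac12\|P_U(d-h(\vartheta))\|^2\right]\pi(\mathrm d\vartheta). \tag{3}
$$

The standard analysis is the case $U=0$. We describe the marginal posterior of $\delta$ by

$$
F_U(x;d)=\pi_U(\delta\le x\,|\,d),\qquad z_U(x;d)=\Phi^{-1}\big(F_U(x;d)\big). \tag{4}
$$

At $x=0$, $|z_U|$ is the significance of a deviation in Gaussian standard deviations. For instance, GR lies outside the central 90% credible interval when $|z_U|>1.645$. This is only a change of scale and does not assume a Gaussian posterior.

Below, $x$ is any point with $0<\pi(\delta\le x)<1$, and we usually omit it. The aim of mitigation is to recover the values $F_{\rm c}=F_0(d_0)$ and $z_{\rm c}=z_0(d_0)$ that the standard analysis would have returned without the glitch. We call any departure from them a *side effect*.

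## IV. Glitch Mitigation Methods

### A. Bandpass filtering, gating, and inpainting

If $W$ is known, Eq. (3) with $U=W$ is independent of the glitch. For a frequency band this is bandpass filtering. For a time interval it is the likelihood in which both data and template are inpainted [19].

Inpainted data differ from $d$ by an element of $W$ and are orthogonal to $W$, so they equal $P_Wd$. The likelihood written in Ref. [3] inpaints the data alone. Since

$$
\|P_Wd-h\|^2=\|P_W(d-h)\|^2+\|Q_Wh\|^2, \tag{5}
$$

it differs from Eq. (3) by a penalty on template power inside the hole. Section V D evaluates the consequence.

### B. Glitch subtraction and joint inference

These methods fit a glitch model and then subtract it or marginalize over it [5,8–10]. They are possibly randomized functions of the strain data, so the lower bounds of Sec. V C apply to all of them.

### C. Minimax gating

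We gate the holes two at a time and combine the results by the rule of Ref. [12]:

$$
z_*(d)=\frac12\left[\max_{U\in\mathcal H}\min_{V\in\mathcal H}z_{U+V}(d)+\min_{U\in\mathcal H}\max_{V\in\mathcal H}z_{U+V}(d)\right]. \tag{6}
$$

Finite maxima, minima, and averages preserve monotonicity, right-continuity, and the limiting values in $x$. Hence $F_*=\Phi(z_*)$ is a distribution function, which we report as the mitigated posterior of $\delta$. The method involves no glitch prior and no detection threshold.

## V. Results for an Arbitrary Glitch Overlapping a Signal

### A. A bracket independent of the glitch

**Result 1.** *For every $d_0$, every $W\in\mathcal H$, and every $g\in W$,*

$$
\min_{V\in\mathcal H}z_{W+V}(d_0)\;\le\;z_*(d_0+g)\;\le\;\max_{V\in\mathcal H}z_{W+V}(d_0). \tag{7}
$$

*Proof.* The matrix $A_{UV}=z_{U+V}(d_0+g)$ is symmetric. For any two holes $U,U'$,

$$
\min_VA_{UV}\le A_{UU'}=A_{U'U}\le\max_VA_{U'V}.
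$$

Therefore, for every row $W'$,

$$
\min_VA_{W'V}\le\max_U\min_VA_{UV}\le\min_U\max_VA_{UV}\le\max_VA_{W'V}. \tag{8}
$$

Take $W'=W$. This row does not depend on $g$, because $P_{W+V}\,g=0$. ∎

The side effect of every glitch in $W$ is thus at most

$$
\epsilon_W=\max_V|z_{W+V}(d_0)-z_{\rm c}|.
$$

This holds even for a glitch tailored to the signal and to the noise realization. One injection campaign in Gaussian noise therefore bounds the effect of all glitches in the class.

The same argument gives a check on any other pipeline. Suppose that it reports the significance $\zeta$, and let $W'$ be any guess for the hole. Comparing with the entry $V=W$ gives

$$
|\zeta-z_{\rm c}|\le\max_V|\zeta-z_{W'+V}(d)|+\epsilon_W. \tag{9}
$$

The first term on the right requires only $M$ posteriors of the observed data. The inequality holds even if the guess is wrong.

There is also a version for model selection. Let $\mathcal B_U$ be the Bayes factor of the deformed model against GR under the likelihood in Eq. (3), and put

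$$
\mathcal B_*=\min_U\frac1M\sum_V\mathcal B_{U+V}.
$$

**Corollary.** *If the source is drawn from the GR prior, then for every $\alpha\in(0,1)$,*

$$
\Pr\Big[\sup_{g\in W}\mathcal B_*(d_0+g)\ge1/\alpha\Big]\le\alpha. \tag{10}
$$

*For any source and any $g\in W$, we have $\mathcal B_*(d_0+g)\ge M^{-1}\min_V\mathcal B_{W+V}(d_0)$.*

*Proof.* Taking $U=W$ gives $\mathcal B_*\le M^{-1}\sum_V\mathcal B_{W+V}(d_0)$. Each term is a ratio of normalized densities of $P_{W+V}d_0$, with the true density in the denominator. Its expectation is one, and Markov's inequality gives Eq. (10). For the second claim, keep only the term $V=W$ in each sum. ∎

### B. Width of the bracket at any SNR

We first define how much information about $\delta$ is lost by gating. Let the reference $R$ be either $0$ (the glitch-free analysis) or $W$ (the analysis of someone who knows the hole). For each $V\in\mathcal H$, put

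$$
U=W+V,\qquad Q=Q_U-Q_R,\qquad X(\vartheta)=Q\,(h(\vartheta)-h_0).
$$

Let $y_t$, for $0\le t\le1$, be $tQn$ plus an independent Brownian bridge in the range of $Q$. Then $y_t$ is a standard Brownian motion independent of $P_Un$, and $y_1=Qn$. Define

$$
\mu_t(\mathrm d\vartheta)\propto\exp\!\left[(X|y_t)-\tfrac t2\|X\|^2\right]\pi_U(\mathrm d\vartheta\,|\,d_0). \tag{11}
$$

We have $\mu_0=\pi_U(\cdot|d_0)$. We also have $\mu_1=\pi_R(\cdot|d_0)$, because

$$
\|P_R(d_0-h)\|^2=\|P_U(d_0-h)\|^2+\|Qn-X\|^2.
$$

Equation (11) therefore restores the discarded data gradually. It is the stochastic localization process [17].

Let $G_t=\mu_t(\delta\le x)$ and $\zeta_t=\Phi^{-1}(G_t)$. Let $m_t$ be the mean of $X$ under $\mu_t$, and let $m_t^-$ and $m_t^+$ be its means conditional on $\delta\le x$ and $\delta>x$. Set

$$
\gamma_t=\frac{G_t(1-G_t)}{\phi(\zeta_t)}\,(m_t^--m_t^+),\qquad\Lambda_t=\int_0^t\|\gamma_{t'}\|^2\,\mathrm dt',
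$$

$$
L_V=1-e^{-\Lambda_1},\qquad\Gamma_V=\int_0^1\|m_t\|^2\,\mathrm dt. \tag{12}
$$

The *lost fraction* $L_V$ is small when the waveforms favored on the two sides of $x$ look alike in the discarded data. For a linear model it is exactly the fraction of the marginal Fisher information on $\delta$ that is discarded (Sec. V C). The quantity $\Gamma_V$ is the averaged squared SNR of the waveform reconstruction error in the discarded data. Neither depends on the glitch.

**Result 2.** *Fix any signal $h_0$, a hole $W$, and numbers $\ell\in(0,1]$, $r\ge0$, and $\beta\in(0,1)$. Let $p$ be the probability that $L_V>\ell$ or $\Gamma_V>r^2$ for some $V$. With probability at least $1-\beta-p$, every $g\in W$ satisfies*

$$
|z_*(d_0+g)-\nu\,z_R(d_0)|\le\Delta\equiv\sqrt\ell\left[r+\sqrt{2\ln(2M/\beta)}\right] \tag{13}
$$

*for some $\nu\in[\sqrt{1-\ell},1]$.*

*If $\|Q_{W+V}(h(\vartheta)-h_0)\|\le s$ for all $V$ and all $\vartheta$ in the support of the prior, one may take $\ell=\min(1,\pi s^2/2)$, $r=s$, and $p=0$.*

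*Proof.* Fix $V$ and condition on $P_Un$. Let $Z_t$ be the integral of the right side of Eq. (11), and let $Z_t^-$ be its integral over $\delta\le x$. Since $X$ is bounded, we may differentiate under the integral. Itô's formula gives

$$
\mathrm dZ_t=Z_t\,(m_t|\mathrm dy_t),\qquad\mathrm dZ_t^-=Z_t^-\,(m_t^-|\mathrm dy_t).
$$

For the ratio $G_t=Z_t^-/Z_t$, it follows that

$$
\mathrm dG_t=G_t\,(m_t^--m_t\,|\,\mathrm dy_t-m_t\mathrm dt)=\phi(\zeta_t)\,(\gamma_t\,|\,\mathrm dy_t-m_t\mathrm dt),
$$

where we used $m_t=G_tm_t^-+(1-G_t)m_t^+$.

The first two derivatives of $\Phi^{-1}$ at $G_t$ are $1/\phi(\zeta_t)$ and $\zeta_t/\phi(\zeta_t)^2$. A second application of Itô's formula yields

$$
\mathrm d\zeta_t=(\gamma_t\,|\,\mathrm dy_t-m_t\mathrm dt)+\tfrac12\zeta_t\|\gamma_t\|^2\mathrm dt.
$$

The integrating factor $e^{-\Lambda_t/2}$ removes the last term. Integrating from 0 to 1 gives the exact identity

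$$
z_U(d_0)=\sqrt{1-L_V}\;z_R(d_0)-S_1+\int_0^1e^{-\Lambda_t/2}(\gamma_t|m_t)\,\mathrm dt, \tag{14}
$$

where $S_t=\int_0^te^{-\Lambda_{t'}/2}(\gamma_{t'}|\mathrm dy_{t'})$.

The martingale $S$ has quadratic variation

$$
\langle S\rangle_1=\int_0^1e^{-\Lambda_t}\|\gamma_t\|^2\,\mathrm dt=L_V.
$$

By the Cauchy–Schwarz inequality, the last term of Eq. (14) is at most $\sqrt{L_V\Gamma_V}$ in modulus. Markov's inequality for the supermartingales $\exp(\lambda S_t-\lambda^2\langle S\rangle_t/2)$, with $\lambda=\pm a/\ell$, gives

$$
\Pr\big[\,|S_1|\ge a,\ L_V\le\ell\,\big]\le2e^{-a^2/2\ell}.
$$

Choose $a^2=2\ell\ln(2M/\beta)$ and sum over $V$. With probability at least $1-\beta-p$, every $z_{W+V}(d_0)$ lies within $\Delta$ of the segment joining $\sqrt{1-\ell}\,z_R(d_0)$ to $z_R(d_0)$. The points within $\Delta$ of a segment form an interval. By Result 1, this interval contains $z_*(d_0+g)$ for all $g\in W$, which proves Eq. (13).

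For the last claim, note that $[2\Phi(\zeta)-1]^2$ is the standard Gaussian measure of a centered square of side $2|\zeta|$. It is at least $1-e^{-\zeta^2/2}$, the measure of the inscribed disk. Hence $G_t(1-G_t)\le\frac14e^{-\zeta_t^2/2}$. Together with $\|m_t^--m_t^+\|\le2s$, this gives $\|\gamma_t\|^2\le\pi s^2/2$. Finally, $L_V\le\Lambda_1$ and $\|m_t\|\le s$. ∎

With $R=0$, Eq. (13) implies

$$
\sqrt{1-\ell}\,|z_{\rm c}|-\Delta\;\le\;|z_*|\;\le\;|z_{\rm c}|+\Delta. \tag{15}
$$

The right inequality limits false violations. The left one limits how much of a true violation the glitch and its mitigation can hide. For illustration, $\ell=0.01$, $r=0.5$, $M=100$, and $\beta=0.1$ give $\Delta=0.44$, however loud the glitch is.

The condition involving $s$ matters only where the posteriors have weight. Restricting a wider prior to the parameters that satisfy it changes each $F_U(d_0)$ by at most the posterior mass that is removed.

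### C. The smallest possible side effect

When the hole is known, the optimum can be found without approximation.

**Result 3.** *Let $h_0=h(\vartheta)$ with $\vartheta$ drawn from the prior. Any method that returns a value $\tilde F(d)$ satisfies*

$$
\sup_{g\in W}\mathbb E\big[\tilde F(d_0+g)-F_{\rm c}\big]^2\ge\mathbb E\big[F_W(d_0)-F_{\rm c}\big]^2, \tag{16}
$$

*with equality for $\tilde F=F_W$.*

*Proof.* The supremum is at least the average over $g=aQ_W\xi$, where $\xi$ is an independent standard Gaussian vector. This average is minimized by $\tilde F=\mathbb E[F_{\rm c}|d]=\Pr[\delta\le x\,|\,d]$. The corresponding likelihood is the gated one multiplied by

$$
\exp\left\{\frac{(Q_Wh|d)-\frac12\|Q_Wh\|^2}{1+a^2}\right\}.
$$

As $a\to\infty$ at fixed $d_0$ and $\xi$, this factor tends to one uniformly in $\vartheta$. The minimizer therefore tends to $F_W(d_0)$, and bounded convergence gives Eq. (16). Equality holds for $F_W$ because it does not depend on $g$. ∎

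For an unknown hole we use the linear-signal approximation [20]. We take $h=h_{\rm ref}+J\vartheta$, with $J$ of full column rank, a flat prior, and $h_0$ in the model. Let $\Pi$ project onto the range $\mathcal S$ of $J$, and assume

$$
k\equiv\max_{W,V\in\mathcal H}\|Q_{W+V}\Pi\|_{\rm op}^2<1.
$$

Thus $k$ is the largest fraction of the Fisher information, in any parameter direction, held by two holes.

Let $U$ be zero, a hole, or a sum of two holes. The gated posterior of $\delta$ is then Gaussian, with mean $\hat\delta_U$ and variance $\sigma_U^2$. Write $\sigma=\sigma_0$ and

$$
\kappa_U=\sigma_U^2/\sigma^2-1
$$

for the fractional increase in variance caused by gating $U$.

In this model $\gamma_t=-\mathrm{Cov}_t(\delta,X)/\sqrt{\mathrm{Var}_t\,\delta}$, and $\mathrm d(\mathrm{Var}_t\,\delta)/\mathrm dt=-\|\mathrm{Cov}_t(\delta,X)\|^2$. Hence $L_V=1-\sigma_R^2/\sigma_{W+V}^2$, as stated in Sec. V B.

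A method that reports a posterior median $T(d)$ has the worst-case side effect

$$
\mathcal E^2(T)=\sup_{\vartheta,\;W\in\mathcal H,\;g\in W}\frac{\mathbb E\big[T(d_0+g)-\hat\delta_0(d_0)\big]^2}{\sigma^2}. \tag{17}
$$

Let $\mathcal E_{\rm opt}$ be the infimum over all methods, and let $\mathcal E_*$ be the value for minimax gating.

Sort the single-hole values as $\kappa_{(1)}\ge\dots\ge\kappa_{(M)}$, suppose $\kappa_{(1)}>0$, and define

$$
K=\max_j\kappa_{(j)}\ln(1+j),\qquad\bar\kappa=\max_{W,V}\kappa_{W+V},\qquad K'=\frac{K+k\bar\kappa\ln(1+M)}{1-k}.
$$

Let $c$ be such that each hole is orthogonal to all but at most $c$ holes, itself included. Holes in different detectors are orthogonal. So are time intervals separated by more than the length of the whitening filter.

**Result 4.** *(a) For every such family of holes,*

$$
\mathcal E_{\rm opt}^2\ge\max\left\{0.3\,\bar\kappa,\ \frac{(1-k)K}{6\log_2(2c)}\right\},\qquad\mathcal E_*\le\sqrt{2K'}+(3+\sqrt c)\sqrt{\bar\kappa}. \tag{18}
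$$

*(b) Along any sequence of problems in which $c$ and $k\ln M$ stay bounded and $K/\bar\kappa\to\infty$,*

$$
\mathcal E_{\rm opt}^2=(2+o(1))K,\qquad\mathcal E_*^2=(2+o(1))K. \tag{19}
$$

*Proof.* **Step 1: geometry.** Least squares gives $\hat\delta_U(d)=\sigma\,(u_U|d-h_{\rm ref})$, where $u_U\in P_U\mathcal S$ and $\|u_U\|=\sigma_U/\sigma$. Put $u=u_0$. All these estimators are unbiased, so $\Pi u_U=u$. Thus

$$
u_U=u+a_U,\qquad a_U\perp\mathcal S,\qquad\|a_U\|^2=\kappa_U,
$$

and $\hat\delta_U(d_0)-\hat\delta_0(d_0)=\sigma(a_U|n)$.

If $W\subset U$, then $u_U-u_W$ is orthogonal to both $\mathcal S$ and $W$, and hence to $u_W$. This gives

$$
\|a_U-a_W\|^2=\kappa_U-\kappa_W. \tag{20}
$$

Write $u_U=P_Uv$ with $v\in\mathcal S$, and set $w_U=-Q_Uv\in U$. Then

$$
(I-\Pi)w_U=a_U,\qquad(u|w_U)=-\kappa_U,\qquad\|w_U\|^2\le\frac{\kappa_U}{1-k}. \tag{21}
$$

The first relation holds because $u_U-w_U\in\mathcal S$. The second follows from $(u_U|w_U)=0$, and the third from $\|\Pi w_U\|^2\le k\|w_U\|^2$.

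Let $f_U=\|Q_Uu\|^2$. The identity $Q_Uu=-Q_Ua_U$ and the Cauchy–Schwarz inequality applied to $(Q_Uu|w_U)=-\kappa_U$ give

$$
f_U\le\kappa_U\le\frac{f_U}{1-k}. \tag{22}
$$

**Step 2: upper bound.** By Result 1, the median of $F_*$ lies between the smallest and largest of the numbers $\hat\delta_{W+V}(d_0)$. Its error in units of $\sigma$ is therefore at most

$$
|(a_W|n)|+\max_V|Y_V|,\qquad Y_V=(a_{W+V}-a_W|n).
$$

The first term has mean square at most $\bar\kappa$. By Eq. (20), each $Y_V$ has variance $v_V\le\bar\kappa$. The maximum over the holes that are not orthogonal to $W$ thus has mean square at most $c\bar\kappa$.

If $V\perp W$, then $f_{W+V}=f_W+f_V$. Equations (20) and (22) give $v_V\le(\kappa_V+k\kappa_W)/(1-k)$. If $V$ has rank $j$ in the sorted list, it follows that $v_V\ln(1+j)\le K'$.

Use $\Pr[Y_V^2>y]\le e^{-y/2v_V}$ and integrate over $y>2(1+\eta)K'$, where $\eta>0$. This gives

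$$
\mathbb E\max_{V\perp W}Y_V^2\le2(1+\eta)K'+2\bar\kappa\sum_{j\ge1}(1+j)^{-1-\eta}\le2(1+\eta)K'+\frac{2\bar\kappa}{\eta}.
$$

With $\eta=\sqrt{\bar\kappa/K'}$, this is at most $2(\sqrt{K'}+\sqrt{\bar\kappa})^2$. Adding the three root-mean-square contributions proves the upper bound in Eq. (18).

**Step 3: reduction to two hypotheses.** Under each of two hypotheses, draw a glitch $g$ independently of $n$ and choose the source so that $J\vartheta=-\Pi g$. Then

$$
d-h_{\rm ref}=(I-\Pi)g+n,\qquad\hat\delta_0(d_0)=\hat\delta_0(d)-\sigma(u|g).
$$

Suppose that $(u|g)$ is constant under each hypothesis and that its two values differ by $2b$. For any $d$ and any reported median, the two squared errors in units of $\sigma$ sum to at least $2b^2$. Integrating against the smaller of the two data densities gives

$$
\mathcal E_{\rm opt}^2\ge b^2(1-\mathrm{TV}), \tag{23}
$$

where $\mathrm{TV}$ is the total variation distance between the two laws of $d$.

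Choose $W,V$ with $\kappa_{W+V}=\bar\kappa$, and write $2w_{W+V}/\sqrt{\bar\kappa}=g'-g''$ with $g'\in W$ and $g''\in V$. Take $g'$ and $g''$ as the two hypotheses. By Eq. (21), $b^2=\bar\kappa$ and the two means of $d$ are a distance 2 apart. Hence $1-\mathrm{TV}=2\Phi(-1)>0.3$, which proves the first lower bound.

**Step 4: a weak glitch in a random hole.** Let $j$ attain the maximum defining $K$. Among the first $j$ holes, greedy selection finds $q=\lceil j/c\rceil$ mutually orthogonal holes $W_1,\dots,W_q$. For $\rho>0$, put

$$
b^2=(1-k)\kappa_{(j)}\rho^2,\qquad g_i=b\,w_{W_i}/\kappa_{W_i}.
$$

By Eq. (21), $(u|g_i)=-b$ and $\rho_i\equiv\|g_i\|\le\rho$. The two hypotheses are $g=+g_i$ and $g=-g_i$, with $i$ uniformly distributed.

The data can be generated from $g+n$ by applying $I-\Pi$ and adding $h_{\rm ref}$ and fresh noise in $\mathcal S$. So $\mathrm{TV}$ is at most the distance between the two laws of $g+n$:

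$$
\mathrm{TV}\le\tfrac12\mathbb E|\mathcal L_+-\mathcal L_-|,\qquad\mathcal L_\pm=\frac1q\sum_{i=1}^qe^{\pm\rho_i\xi_i-\rho_i^2/2},
$$

where the $\xi_i$ are independent standard Gaussians. Direct integration gives

$$
\mathbb E(\mathcal L_+-\mathcal L_-)^2=\frac4{q^2}\sum_i\sinh(\rho_i^2)\le\frac{4\sinh(\rho^2)}{q}.
$$

The choice $\rho^2=\operatorname{arsinh}(q/4)$ therefore makes $\mathrm{TV}\le\frac12$. Comparing derivatives shows that $\operatorname{arsinh}(q/4)\ge\frac13\ln(1+q)$. Also,

$$
\ln(1+j)\le\ln c+\ln(1+q)\le\log_2(2c)\ln(1+q).
$$

Equation (23) now gives the second lower bound in Eq. (18).

**Step 5: the sharp constant.** In case (b), $\ln(1+j)\ge K/\bar\kappa\to\infty$. Hence $k\to0$, $\ln q/\ln(1+j)\to1$, and $K'/K\to1$. Step 2 gives $\mathcal E_*^2\le(2+o(1))K$.

For the converse, repeat Step 4 with $\rho=\rho_*-\omega$, where $\rho_*=\sqrt{2\ln q}$ and $\omega=(\ln q)^{1/4}$. Let $\mathcal L'$ be $\mathcal L_+$ with the terms having $\xi_i>\rho_*$ removed. Then

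$$
\mathbb E(\mathcal L_+-\mathcal L')=\frac1q\sum_i\Phi(\rho_i-\rho_*)\le\tfrac12e^{-\omega^2/2}.
$$

Each truncated exponential is at most $e^{\rho_i\rho_*-\rho_i^2/2}\le qe^{-\omega^2/2}$ and has mean at most one. By independence, $\operatorname{Var}\mathcal L'\le e^{-\omega^2/2}$. Since $\mathbb E\mathcal L_+=1$,

$$
\mathbb E|\mathcal L_+-1|\le2\,\mathbb E(\mathcal L_+-\mathcal L')+\sqrt{\operatorname{Var}\mathcal L'}\le2e^{-\omega^2/4}.
$$

The same bound holds for $\mathcal L_-$, so $\mathrm{TV}\to0$. Equation (23) gives $\mathcal E_{\rm opt}^2\ge(2-o(1))K$. Since $\mathcal E_{\rm opt}\le\mathcal E_*$, Eq. (19) follows. ∎

By part (a), minimax gating is optimal up to a factor depending only on $c$ whenever $k\le\frac12$ and $k\ln(1+M)\le1$.

Part (b) describes short glitches on long signals. For example, take white noise and the overlapping intervals of Sec. II C, so that $c=3$. Suppose the information is spread out, in the sense that $k\le C/M$ for a constant $C$. Then $\bar\kappa\le k/(1-k)$. Since $\sum_Wf_W\ge1$ and $f_W\le k$, at least $M/(2C)$ holes have $f_W\ge1/(2M)$. Thus $K/\bar\kappa\to\infty$ as $M\to\infty$, and part (b) applies.

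If all holes have the same value $\kappa$, gating a known hole costs $\kappa$, whereas Eq. (19) gives $2\kappa\ln M$. The factor $2\ln M$ is the price of not knowing where the glitch is. The glitches that set this limit are weak, with SNR near $\sqrt{2\ln M}$.

### D. Comparison with existing procedures

We remain in the linear model.

*Inpainting the data alone.* The likelihood of Ref. [3] returns the median $\hat\delta_0(P_Wd)$. Its error relative to the glitch-free result is $-\sigma(Q_Wu|h_0+n)$, so

$$
\frac{\mathbb E\big[\hat\delta_0(P_Wd)-\hat\delta_0(d_0)\big]^2}{\sigma^2}=(Q_Wu|h_0)^2+f_W. \tag{24}
$$

Moving the source closer multiplies $h_0$, $h_{\rm ref}$, and $J$ by a common factor and leaves $u$, $k$, and every $\kappa_U$ unchanged. Unless $(Q_Wu|h_0)=0$, Eq. (24) grows as the squared SNR, and the probability of a false violation tends to one. The upper bound in Eq. (18) does not change. The absence of side effects observed in Ref. [3] for a weak signal therefore does not extend to loud signals.

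*Mitigating only flagged glitches.* Suppose the data are left untouched unless a trigger based on the power $\|Q_W(g+n)\|^2$ fires. Let its false-alarm probability be at most 0.1, and let $D=\dim W$. This grants the trigger both the correct hole and a perfectly subtracted signal. Whatever is done to flagged data,

$$
\mathcal E^2\ge0.49\,f_W\sqrt D. \tag{25}
$$

To prove this, take $g$ parallel to $Q_Wu$ with $\|g\|^2=\sqrt D$, so that $(u|g)^2=f_W\sqrt D$. The power has the same law as for a glitch of equal norm in a uniformly random direction of $W$. The likelihood ratio of that mixture to pure noise has second moment

$$
\mathbb E\exp\big[\sqrt D\,(\hat e|\hat e')\big]\le e^{1/2},
$$

where $\hat e,\hat e'$ are independent uniform unit vectors. The inequality holds because the even moments of $(\hat e|\hat e')$ are at most those of $\mathcal N(0,1/D)$. The trigger therefore fires with probability at most $0.1+\frac12(e^{1/2}-1)^{1/2}<0.51$, which gives Eq. (25).

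In the regime of Result 4(b), take $W$ to be the hole with the largest $\kappa_W$. Equation (25) then exceeds $\mathcal E_*^2$ by a factor of order at least $\sqrt D/\ln M$. The bounds for minimax gating contain no such dependence on the dimension of the holes.

## VI. Conclusion and Outlook

We have extended the nine-case study of Ref. [3] to guarantees for all glitches that fit in one of a prescribed family of holes. Minimax gating needs neither a glitch model nor the glitch time. Its bracket, the accompanying Bayes-factor bound, and the bound on the change in significance hold for nonlinear waveforms at any SNR. Side effects cannot be eliminated. For short glitches on long signals in the linear regime, their smallest worst-case mean square is $(2+o(1))K\sigma^2$, and minimax gating attains it.

The results have the following limits.

- Optimality for an unknown hole is proved only in the linear-signal approximation and in the worst-case sense. An accurate glitch prior or an auxiliary witness channel can give greater precision.
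- If two holes hold most of the information on $\delta$, as may happen for merger-ringdown parameters, the bracket is wide. The bound $\mathcal E_{\rm opt}^2\ge0.3\bar\kappa$ shows that every method using only the strain then has a large worst-case error.
- A real glitch may leave a tail $g_{\rm tail}$ outside its hole. Results 1 and 2 then hold with $h_0$ replaced by $h_0+g_{\rm tail}$, and the upper bound in Eq. (18) increases by at most $\|g_{\rm tail}\|\sqrt{1+\bar\kappa}$.
- Errors in the noise spectrum and in the waveform model are not corrected.

We have run no simulations. Evaluating Eq. (6) directly takes $M(M+1)/2$ posteriors, although any single row of $M$ posteriors brackets the answer by Eq. (8). The next step is to compute $K$, $\bar\kappa$, and the lost fractions for catalog events. This would show which present tests of GR are secure against any short glitch, detected or not.
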